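\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\MRSM}{\textsc{Min-Risk Stable Marriage}}
\newcommand{\MRSR}{\textsc{Min-Risk Stable Roommates}}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\geqv}{ge}
\DeclareMathOperator{\gtv}{gt}
\DeclareMathOperator{\lin}{in}
\DeclareMathOperator{\lout}{out}
\newcommand{\probbox}[3]{\begin{center}\begin{minipage}{0.9\linewidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}\end{center}}

\title{Protecting Stable Matchings against Reordered Preferences}
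\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable matching can become unstable when a single agent revises its preference list. Given a probability distribution over such errors, Mai and Vazirani asked for a stable matching with the smallest risk of becoming unstable. They gave a polynomial-time algorithm for errors that move one entry upwards, and the case of arbitrary permutations remained open. We settle it by classifying all types of errors according to one quantity, the \emph{alternation number}~$t$ of the permutation. If $t=1$, that is, if the errors avoid the patterns $3142$ and $4132$, then the problem is polynomial-time solvable. Every other permutation makes it NP-hard. The risk can be approximated within a factor of~$t$, and under the Unique Games Conjecture this factor is optimal for every single permutation. We also give fixed-parameter algorithms and extend the approach to \textsc{Stable Roommates}.
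\end{abstract}

\section{Introduction}

Consider an office that assigns trainees to mentors. It collects rankings in spring and announces a stable matching in summer. Experience shows that by then somebody will have had second thoughts, and past records indicate who is likely to reorder their ranking and how. An announced matching is hard to withdraw. The office would therefore like to select, among all matchings that are stable for the submitted rankings, one that most probably stays stable. Mai and Vazirani~\cite{MV18} formalized this task. In the following statement, an \emph{error} replaces the preference list of one agent by a reordering of that list.

\probbox{\MRSM}
{A preference profile~$\mathcal P$ for a set of men and women, and errors $e_1,\dots,e_\ell$ with rational probabilities $p_1,\dots,p_\ell$ that sum to one.}
{Find a stable matching~$M$ for~$\mathcal P$ that minimizes $\risk(M)$, the total probability of the errors after which $M$ is not stable.}

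\noindent
\MRSR{} is the same problem without the division into two sides.

The difficulty of these problems depends on what an error may look like. The algorithm of Mai and Vazirani handles \emph{upward shifts}, which move one entry towards the front of a list. We show that much more can be handled, and we locate the exact limit. The smallest obstacle is the error that turns four consecutive entries $a\succ b\succ c\succ d$ into $c\succ a\succ d\succ b$. Here, agents that moved up alternate twice with agents that they passed. The length of the longest such alternation turns out to be the best possible approximation factor.

\subsection{Related work}

Mai and Vazirani~\cite{MV18} solved the problem for upward shifts by a flow computation on the rotation poset. Arbitrary permutations of one list were then studied by the same authors~\cite{MV18b} and by Gangam et al.~\cite{GMRV22}. They showed that the stable matchings surviving such an error form a sublattice, and that a matching of risk zero can be found in polynomial time if there is one. They left open whether the risk can be \emph{minimized} in polynomial time for arbitrary permutations, and whether their results extend to \textsc{Stable Roommates}. The recent unified treatment by Gangam et al.~\cite{GMRV26} allows several agents to change their lists, but in that setting asks for a matching that is stable in all given profiles.

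Aziz et al.~\cite{ABG20}, Miyazaki and Okamoto~\cite{MO17}, and Chen et al.~\cite{CNS18} proved hardness results for matchings that are stable in all or many of several profiles. The result closest to ours is due to Chen et al., who obtain NP-hardness and W[1]-hardness even if only one side varies between the profiles. In these models, the profiles need not be single-list changes of a common reference profile. Chen et al.~\cite{CSS19} studied robustness against all sets of few swaps, and Boehmer and Boehmer~\cite{BB24} studied how likely a given matching is to survive random swaps. Faenza et al.~\cite{FFH25} investigated in general which objectives on stable matchings can be written as minimum cuts.

Our approach resembles that of Bredereck et al.~\cite{BCKLN20}, who look for a stable matching close to an old one after preferences have changed. They view stable matchings as closed, conflict-free subsets of a poset of dual pairs, and they spread the objective over this poset so that the weight of a subset reproduces the distance. We spread the risk over such a structure in the same spirit. The new issue is that an error may be counted several times, and our main lemma determines how often. We describe the structure by a 2-CNF formula, an idea that goes back to Gusfield~\cite{Gus88} and Feder~\cite{Fed92}.

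\subsection{Our contributions}

Our main result is a classification of \MRSM{} for every set of permitted permutations (Corollary~\ref{cor:class}). If all of them have alternation number at most one, then the problem is polynomial-time solvable. This covers, among others, upward and downward shifts, moves of whole blocks, reversals of segments, and exchanges of any two entries. A single permutation of alternation number $t\ge2$ makes the problem NP-hard. In particular, the question for arbitrary permutations has a negative answer unless $\mathrm P=\mathrm{NP}$.

We give a $t$-approximation algorithm and, assuming the Unique Games Conjecture (UGC)~\cite{Kho02}, a matching lower bound for each such permutation. For \textsc{Stable Roommates}, we show that risk zero can still be decided in polynomial time for arbitrary errors, whereas minimizing the risk is NP-hard even for single swaps. Table~\ref{tab:results} lists the results.

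\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Errors & \MRSM & \MRSR\\
\midrule
$t=1$ & P (Thm.~\ref{thm:apx}) & NP-hard for one swap (Prop.~\ref{prop:srhard})\\
 & & FPT for $k$ (Thm.~\ref{thm:sr})\\[1ex]
$t\ge2$ & factor $t$ (Thm.~\ref{thm:apx}) & factor $O(t\sqrt{\log(n\ell)})$ (Thm.~\ref{thm:sr})\\
 & NP-hard (Thm.~\ref{thm:hard}) & \\
 & no factor $t-\varepsilon$ under UGC (Thm.~\ref{thm:hard}) & \\
 & survival: no factor $n^{1-\varepsilon}$ (Thm.~\ref{thm:hard}) & \\[1ex]
any & survival: factor $n$ (Prop.~\ref{prop:survival}) & risk zero in P (Thm.~\ref{thm:sr})\\
 & FPT for $k+r$ (Thm.~\ref{thm:fpt}) & \\
\bottomrule
\end{tabular}
\caption{Summary of the results. Here $n$ is the number of agents, $t$ bounds the alternation number, $r$ bounds the number of agents promoted by an error, and $k$ is the number of errors that the matching may fail to survive. ``Survival'' refers to maximizing $1-\risk(M)$.}
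\label{tab:results}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:def} fixes the notation and introduces the alternation number. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:hard} the lower bounds. Section~\ref{sec:concl} states what remains open.

\section{Definitions and notations}\label{sec:def}

\paragraph{Profiles and stable matchings.}
There are $n$ agents. A \emph{profile} gives each agent~$v$ a strict order~$\succ_v$ on the agents acceptable to~$v$. Acceptability is mutual. In the marriage setting, every acceptable pair consists of a man and a woman. Lists may be incomplete in our algorithms.

For a matching~$M$ of acceptable pairs, $M(v)$ is the partner of~$v$. An agent~$u$ \emph{wants} an acceptable agent~$v$ if $u$ is unmatched or $v\succ_u M(u)$. A pair \emph{blocks}~$M$ if its members want each other, and $M$ is \emph{stable} if no pair blocks it. A pair that belongs to some stable matching of the input profile is a \emph{stable pair}, and its members are \emph{stable partners}. We use the following standard facts, which hold for roommates and hence for marriage.

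\begin{proposition}[{\cite[Chapter~4]{GI89}, \cite{FIM07}}]\label{prop:facts}
\begin{enumerate}
\item[(i)] All stable matchings match the same set of agents.
\item[(ii)] If $M$ is stable and $\{u,v\}\notin M$ is a stable pair, then exactly one of $u$ and $v$ wants the other.
\item[(iii)] In polynomial time one can decide whether a stable matching exists and compute all stable pairs.
\end{enumerate}
\end{proposition}

By (iii), we may assume that the input profile has a stable matching.

\paragraph{Errors.}
An \emph{error} is a pair $e=(v,\succ')$, where $\succ'$ is a strict order on the agents acceptable to~$v$. A stable matching \emph{survives}~$e$ if it is still stable after $\succ_v$ is replaced by~$\succ'$. An agent~$u$ \emph{overtakes}~$w$ if $w\succ_v u$ and $u\succ' w$, and $u$ is \emph{promoted} if it overtakes somebody. We write $\opt$ for the minimum risk of a stable matching.

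Let $\sigma$ be a permutation of $\{1,\dots,m\}$. A \emph{$\sigma$-error} replaces $m$ consecutive entries $c_1\succ_v\dots\succ_v c_m$ of a list by $c_{\sigma(1)}\succ'\dots\succ' c_{\sigma(m)}$ and changes nothing else.

\begin{definition}[Alternation number]
An \emph{alternation of length~$t$} in an error $(v,\succ')$ consists of distinct agents $b_1,\dots,b_t,u_1,\dots,u_t$ such that
\[
b_1\succ_v\dots\succ_v b_t,\qquad b_t\succ_v u_i\ \text{ for all } i,\qquad
u_1\succ' b_1\succ' u_2\succ' b_2\succ'\dots\succ' u_t\succ' b_t .
\]
The \emph{alternation number} $\alt(e)$ is the largest length of an alternation in~$e$.
\end{definition}

Every member of an alternation overtakes or is overtaken. Hence all $\sigma$-errors have the same alternation number, which we denote by $\alt(\sigma)$.

An alternation of length two is precisely an occurrence of the pattern $3142$ or $4132$. Each of these patterns has two descents and at least three inversions. Thus $\alt(e)\le1$ if $e$ moves one block of entries up or down, or if $e$ consists of at most two swaps of adjacent entries. The same is easily checked for the reversal of a segment and for the exchange of two arbitrary entries. Applying several such operations to disjoint segments keeps $\alt(e)\le1$, because in an alternation $u_1$ overtakes every~$b_i$ and every $u_i$ overtakes~$b_t$.

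\section{Algorithms for Min-Risk Stable Marriage and Roommates}\label{sec:alg}

The central result of this section is the following.

\begin{theorem}\label{thm:apx}
Given an instance of \MRSM{} whose errors have alternation number at most~$t$, one can find in polynomial time a stable matching of risk at most $t\cdot\opt$. In particular, the problem is polynomial-time solvable if all errors avoid $3142$ and $4132$.
\end{theorem}

The algorithm has three steps.
\begin{enumerate}
\item We describe all stable matchings by a 2-CNF formula (Section~\ref{sec:formula}).
\item We translate each error~$e$ into a set of constraints. A stable matching violates none of them if it survives~$e$, and between $1$ and $\alt(e)$ of them otherwise (Section~\ref{sec:constraints}).
\item We give each constraint the probability of its error as a weight, and we minimize the violated weight by a minimum cut (Section~\ref{sec:cut}).
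\end{enumerate}
The first two steps also apply to roommates. Section~\ref{sec:more} draws further consequences from them.

\subsection{A formula for all stable matchings}\label{sec:formula}

Let $s_1\succ_v\dots\succ_v s_d$ be the stable partners of an agent~$v$. For $0\le j\le d$ we introduce a variable $x_{v,j}$, which stands for ``$M(v)\in\{s_1,\dots,s_j\}$''. We fix $x_{v,0}$ to false and, if $d\ge1$, we fix $x_{v,d}$ to true. For an agent~$w$ acceptable to~$v$, we abbreviate
\[
\geqv(v,w):=x_{v,\,|\{i\,:\,s_i\succeq_v w\}|},\qquad
\gtv(v,w):=x_{v,\,|\{i\,:\,s_i\succ_v w\}|}.
\]
These variables say that $v$ has a partner at least as good as~$w$, respectively better than~$w$. In particular, $v$ wants $w$ exactly if $\geqv(v,w)$ is false. Let $\Phi$ be the 2-CNF formula with the clauses
\begin{align}
&\neg x_{v,j}\vee x_{v,j+1} &&\text{for each agent $v$ and each } 0\le j<d,\label{eq:chain}\\
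&\geqv(v,w)\vee\geqv(w,v) &&\text{for each acceptable pair } \{v,w\},\label{eq:block}\\
&\gtv(v,w)\leftrightarrow\neg\geqv(w,v) &&\text{for each stable pair, in both orders.}\label{eq:dual}
\end{align}

\begin{lemma}\label{lem:formula}
The satisfying assignments of $\Phi$ correspond one-to-one to the stable matchings.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:facts}(i), a stable matching gives a partner to every agent with $d\ge1$, so it defines an assignment. This assignment satisfies \eqref{eq:chain} by definition and \eqref{eq:block} by stability. It satisfies \eqref{eq:dual} trivially for the pairs in the matching, and by Proposition~\ref{prop:facts}(ii) for the other stable pairs.

Conversely, take a satisfying assignment. By \eqref{eq:chain}, it selects one stable partner for each agent with $d\ge1$. Suppose that $v$ selects~$w$. Then $\gtv(v,w)$ is false and $\geqv(v,w)$ is true. By \eqref{eq:dual}, $\geqv(w,v)$ is true and $\gtv(w,v)$ is false, so $w$ selects~$v$. The selections therefore form a matching, which is stable by~\eqref{eq:block}.
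\end{proof}

In the language of Bredereck et al.~\cite{BCKLN20}, a variable and its negation form a dual pair. The true literals form a set that is closed under the implications of~$\Phi$ and contains exactly one member of each dual pair.

\subsection{Safe partners and the constraints of an error}\label{sec:constraints}

Fix an error $e=(v,\succ')$ and write $\succ$ for $\succ_v$. If $v$ has no stable partner, then $v$ wants every acceptable agent both before and after the error. Every stable matching then survives~$e$, and we create no constraint. So assume that $v$ has a stable partner.

\begin{definition}[Safe partners]
A stable partner of~$v$ is \emph{safe} if no stable partner of~$v$ overtakes it. Let $g_1\succ\dots\succ g_h$ be the safe partners. For $1\le i\le h$, define the following sets, ignoring the conditions on $g_{i-1}$ if $i=1$:
\begin{itemize}
\item $R_i$ contains the stable partners~$s$ of~$v$ with $g_{i-1}\succ s\succ g_i$;
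\item $U_i$ contains the agents that overtake $g_i$ but not $g_{i-1}$.
\end{itemize}
\end{definition}

The worst stable partner is safe, so the sets $R_i$ partition the unsafe stable partners. We record three observations:
\begin{align}
&g_1\succ'\dots\succ' g_h,\label{eq:order}\\
&g_{i-1}\succ' u\succ' g_i &&\text{for all } u\in U_i,\label{eq:U}\\
&g_i\succ' s &&\text{for all } s\in R_i.\label{eq:R}
\end{align}
Statement~\eqref{eq:order} holds because no safe partner overtakes another. For~\eqref{eq:U}, note that $g_{i-1}\succ g_i\succ u$ and that $u$ does not overtake $g_{i-1}$. For~\eqref{eq:R}, let $s'$ be a stable partner that overtakes~$s$, chosen best according to~$\succ'$. Any stable partner overtaking $s'$ would be a better choice, so $s'$ is safe. As $s\succ s'$, we have $s'=g_j$ for some $j\ge i$, and \eqref{eq:order} gives $g_i\succeq' s'\succ' s$.

The \emph{constraints of~$e$} are the following conditions on a stable matching~$M$.
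\begin{description}
\item[$A_i$, for each $R_i\neq\emptyset$:] $M(v)\notin R_i$.
\item[$B_i$, for each $U_i\neq\emptyset$:] if $g_i\succeq M(v)$, then no agent in $U_i$ wants~$v$.
\end{description}

\begin{example}
Let $v$ have the list $a\succ b\succ c\succ d$ and the stable partners $a$ and~$b$.

For the error $c\succ' d\succ' a\succ' b$, both partners are safe, and there is one constraint, with $U_1=\{c,d\}$.

For $d\succ' b\succ' a\succ' c$, only $b$ is safe, and we get $R_1=\{a\}$ and $U_1=\{d\}$. There are two constraints, but $A_1$ can fail only if $M(v)=a$, and $B_1$ only if $M(v)=b$.

For $c\succ' a\succ' d\succ' b$, we get $U_1=\{c\}$ and $U_2=\{d\}$. Both constraints fail if $M(v)=b$ and both $c$ and $d$ want~$v$.
\end{example}

\begin{lemma}\label{lem:survive}
A stable matching $M$ survives $e$ if and only if it satisfies all constraints of~$e$.
\end{lemma}

\begin{proof}
Suppose that $M$ violates some $A_i$. Then $M(v)\in R_i$, so $v$ does not want~$g_i$ before the error. By Proposition~\ref{prop:facts}(ii), $g_i$ wants~$v$. By~\eqref{eq:R}, the pair $\{v,g_i\}$ blocks $M$ after the error.

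Suppose next that $M$ satisfies all constraints $A_i$ but violates some~$B_i$. Then $M(v)=g_j$ for some $j\ge i$, and some $u\in U_i$ wants~$v$. By \eqref{eq:U} and \eqref{eq:order} we have $u\succ' g_i\succeq' g_j$, so $\{v,u\}$ blocks $M$ after the error.

Finally, suppose that $M$ satisfies all constraints, so that $M(v)=g_j$ for some~$j$. A pair that blocks $M$ after the error must be of the form $\{v,u\}$, where $u$ wants~$v$ and $u\succ' g_j$. Since $M$ was stable before the error, $g_j\succ u$. Thus $u$ overtakes~$g_j$. Let $i\le j$ be the smallest index such that $u$ overtakes~$g_i$. Then $u\in U_i$ and $g_i\succeq M(v)$, contradicting~$B_i$.
\end{proof}

The next lemma bounds how often one error is counted.

\begin{lemma}\label{lem:count}
A stable matching $M$ violates at most $\alt(e)$ constraints of~$e$.
\end{lemma}

\begin{proof}
Let $s=M(v)$, and let $B_{i_1},\dots,B_{i_q}$ with $i_1<\dots<i_q$ be the violated constraints of the second kind. For each~$j$, set $b_j:=g_{i_j}$ and choose an agent $u_j\in U_{i_j}$ that wants~$v$. We have $b_j\succeq s$ because $B_{i_j}$ is violated, and $s\succ u_j$ because $M$ is stable. By \eqref{eq:order} and \eqref{eq:U},
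\[
u_1\succ' b_1\succ' u_2\succ' b_2\succ'\dots\succ' u_q\succ' b_q .
\]
This is an alternation of length~$q$. If $s$ is safe, then no constraint $A_i$ is violated and we are done.

Otherwise, exactly one constraint $A_i$ is violated, namely the one with $s\in R_i$. Set $b_{q+1}:=s$ and $u_{q+1}:=g_i$. As $s$ is unsafe, $b_j\succ s$ for all $j\le q$. Moreover, $s\succ u_j$ for all $j\le q+1$. We have $u_{q+1}\succ' b_{q+1}$ by~\eqref{eq:R}. If $q\ge1$, then $b_q$ and $g_i$ are safe with $b_q\succ g_i$, so $b_q\succ' u_{q+1}$ by~\eqref{eq:order}. Hence the alternation extends to length $q+1$, which is the number of violated constraints.
\end{proof}

\subsection{Reduction to minimum cut}\label{sec:cut}

We now turn every constraint into one weighted clause.

\begin{construction}\label{con:clauses}
All clauses of $\Phi$ are \emph{hard}. For each error $e=(v,\succ')$ of probability~$p$, add the following.
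\begin{enumerate}
\item[(i)] For each constraint $A_i$, add the \emph{soft} clause $\geqv(v,g_{i-1})\vee\neg\gtv(v,g_i)$ with weight~$p$. For $i=1$, read $\geqv(v,g_0)$ as $x_{v,0}$.
\item[(ii)] For each constraint $B_i$, add a new variable $y_{e,i}$, the hard clauses $\neg y_{e,i}\vee\geqv(u,v)$ for all $u\in U_i$, and the soft clause $\gtv(v,g_i)\vee y_{e,i}$ with weight~$p$.
\end{enumerate}
\end{construction}

The construction takes polynomial time. An assignment is \emph{feasible} if it satisfies all hard clauses, and its \emph{cost} is the total weight of the soft clauses that it violates.

\begin{lemma}\label{lem:cost}
Let all errors have alternation number at most~$t$.
\begin{enumerate}
\item[(i)] A feasible assignment describes a stable matching~$M$ and violates a soft clause of every error that $M$ does not survive. In particular, its cost is at least $\risk(M)$.
\item[(ii)] Every stable matching~$M$ is described by a feasible assignment that violates no soft clause of any error survived by~$M$, and at most $t$ soft clauses of every other error. In particular, its cost is at most $t\cdot\risk(M)$.
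\end{enumerate}
\end{lemma}

\begin{proof}
The soft clause of $A_i$ is violated exactly if $M(v)\in R_i$. If $M$ violates $B_i$, then $\gtv(v,g_i)$ is false and the hard clauses force $y_{e,i}$ to be false, so the soft clause of $B_i$ is violated. Thus (i) follows from Lemmas~\ref{lem:formula} and~\ref{lem:survive}.

For (ii), make $y_{e,i}$ true exactly if no agent of $U_i$ wants~$v$. This assignment is feasible, and it violates a soft clause exactly if $M$ violates the corresponding constraint. Now apply Lemmas~\ref{lem:survive} and~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Assign $x_{v,j}$ to the side of~$v$, and assign $y_{e,i}$ to the side opposite to the agent of~$e$. Every clause of Construction~\ref{con:clauses} then has one of two forms:
\begin{itemize}
\item two variables of the same side with opposite signs, or
\item two variables of different sides with equal signs.
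\end{itemize}
Replace each variable of the men's side by its negation. Every clause becomes an implication $z\to z'$ between two variables.

Form a digraph $D$ with one vertex per variable and one arc $(z,z')$ per implication. Hard arcs get infinite capacity, and soft arcs get their weight. Merge all variables fixed to true into a source and all variables fixed to false into a sink. An assignment violates exactly the arcs that leave its set of true variables. A minimum cut therefore yields a feasible assignment of minimum cost. This cost is at most $t\cdot\opt$ by Lemma~\ref{lem:cost}(ii), and it bounds the risk of the resulting matching by Lemma~\ref{lem:cost}(i).
\end{proof}

We note two extensions. First, an error may change several lists on the same side. A matching survives it exactly if it survives each change separately, so Theorem~\ref{thm:apx} holds with the sum of the alternation numbers.

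Second, the distance to an old matching~$M_1$ can be added to the objective, using the complementary weights of Bredereck et al.~\cite{BCKLN20}. For each stable pair $\{v,w\}\in M_1$, add the soft unit clauses $\neg\gtv(v,w)$ and $\neg\gtv(w,v)$. Exactly one of them is violated if the pair is dissolved, and none otherwise. All stable matchings have the same size, so for $t=1$ one can minimize $\risk(M)+\lambda\,|M_1\Delta M|$ exactly for any rational $\lambda\ge0$.

\subsection{Few failures, survival probability, and roommates}\label{sec:more}

If a matching may fail only for few errors, then an exact solution is possible beyond alternation number one. We use the following case of the result of Kim et al.\ on \textsc{Bundled Cut} with pairwise linked deletable arcs.

\begin{proposition}[\cite{KKPW22}]\label{prop:bundle}
Consider a digraph with a source, a sink, and pairwise disjoint sets of at most $r$ arcs each, called bundles. Suppose that for any two arcs of one bundle, some directed path leads from an endpoint of one of them to an endpoint of the other and uses no arc of any bundle. Then a randomized algorithm decides in time $f(k,r)$ times a polynomial whether deleting at most $k$ bundles separates the source from the sink.
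\end{proposition}

\begin{theorem}\label{thm:fpt}
In the marriage setting, let every error promote at most $r$ agents. Deciding whether some stable matching survives all but at most $k$ errors is randomized fixed-parameter tractable with respect to $k+r$.
\end{theorem}

\begin{proof}
In the digraph~$D$, let the soft arcs of each error form a bundle. By Lemma~\ref{lem:cost}, deleting a set of bundles separates the source from the sink exactly if some stable matching survives all other errors.

Charge $A_i$ to $g_i$, which is promoted by~\eqref{eq:R}, and charge $B_i$ to a member of~$U_i$. The sets $U_i$ are disjoint by \eqref{eq:order} and \eqref{eq:U}, and they contain no stable partner of~$v$. So each bundle has at most $r$ arcs.

Every soft arc of an error of~$v$ has an endpoint among $x_{v,0},\dots,x_{v,d}$. By~\eqref{eq:chain}, these vertices lie on one directed path of hard arcs. Hence Proposition~\ref{prop:bundle} applies.
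\end{proof}

For maximizing the survival probability $1-\risk(M)$ we only obtain a weak guarantee. Theorem~\ref{thm:hard} will show that it is essentially optimal.

\begin{proposition}\label{prop:survival}
In the marriage setting with arbitrary errors, the maximum survival probability can be approximated within a factor of~$n$ in polynomial time.
\end{proposition}

\begin{proof}
It suffices to maximize, for each agent~$v$, the total probability of the survived errors of~$v$, and to return the best of these $n$ matchings. This is trivial if $v$ has no stable partner.

Otherwise, try each stable partner~$s$ and fix the variables of~$v$ so that $M(v)=s$. After the renaming in the proof of Theorem~\ref{thm:apx}, $\Phi$ consists of implications. So it has a least and a greatest solution, both computable in polynomial time. One of them is best for all agents on the side opposite to~$v$. By Lemma~\ref{lem:survive}, it survives every error of~$v$ that any stable matching with $M(v)=s$ survives.
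\end{proof}

Lemma~\ref{lem:cost} does not use the two sides, so it also applies to roommates.

\begin{theorem}\label{thm:sr}
Consider an instance of \MRSR{} whose errors have alternation number at most~$t$.
\begin{enumerate}
\item[(i)] One can decide in polynomial time whether $\opt=0$.
\item[(ii)] There is a randomized polynomial-time $O(t\sqrt{\log(n\ell)})$-approximation algorithm.
\item[(iii)] If $t=1$, then one can decide in $2.32^k\cdot(n\ell)^{O(1)}$ time whether some stable matching survives all but at most $k$ errors.
\end{enumerate}
\end{theorem}

\begin{proof}
Discard errors of probability zero for (i), and apply 2-SAT to all clauses of Construction~\ref{con:clauses}.

For (ii), the minimum weight of violated clauses of a 2-CNF formula with $N$ variables can be approximated within $O(\sqrt{\log N})$ in randomized polynomial time~\cite{ACMM05}. Here $N=O(n^2+n\ell)$. Give each hard clause a weight that exceeds the total soft weight times the approximation factor, and use Lemma~\ref{lem:cost}.

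For (iii), one can decide in $2.32^k$ times polynomial time whether deleting $k$ clauses makes a 2-CNF formula satisfiable~\cite{LNRRS14}. Take $k+1$ copies of each hard clause. By Lemma~\ref{lem:cost} with $t=1$, the minimum number of deleted clauses is at most $k$ exactly if some stable matching fails for at most $k$ errors.
\end{proof}

\section{Hard cases of Min-Risk Stable Marriage and Roommates}\label{sec:hard}

Our lower bounds start from the following problem.

\probbox{\textsc{DAG Vertex Deletion}}
{A directed acyclic graph~$G$ with $N$ vertices and an integer $t\ge2$.}
{Delete as few vertices as possible so that no directed path on $t$ vertices remains.}

For $t=2$, the remaining vertices must form an independent set. For general~$t$, we use a theorem of Svensson.

\begin{proposition}[\cite{Sve13}]\label{prop:dvd}
Assume the UGC, and fix $t\ge2$ and $\varepsilon>0$. It is NP-hard to distinguish instances of \textsc{DAG Vertex Deletion} that have a solution with at most $(1/t+\varepsilon)N$ vertices from instances in which every solution has at least $(1-\varepsilon)N$ vertices.
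\end{proposition}

\subsection{Every longer alternation makes Min-Risk Stable Marriage hard}

\begin{theorem}\label{thm:hard}
Fix a permutation $\sigma$ with $\alt(\sigma)\ge2$ and some $\varepsilon>0$. The following holds for \MRSM{} even if all lists are complete and all errors are equally likely $\sigma$-errors of distinct men.
\begin{enumerate}
\item[(i)] The problem is NP-hard, and so is approximating the maximum survival probability within $n^{1-\varepsilon}$. Deciding whether a stable matching survives at least $k$ errors is W[1]-hard with respect to~$k$.
\item[(ii)] Assuming the UGC, it is NP-hard to distinguish $\opt\le1/\alt(\sigma)+\varepsilon$ from $\opt\ge1-\varepsilon$. Hence it is NP-hard to approximate the risk within any constant factor below $\alt(\sigma)$.
\end{enumerate}
\end{theorem}

The idea is to store two numbers $\lin(v)$ and $\lout(v)$ for each vertex~$v$. Stability forces the numbers not to decrease along arcs. Surviving the error of~$v$ forces a strict increase inside~$v$. Enforcing implications by pairs inserted into the lists of cyclic gadgets is a classical technique~\cite{IL86}.

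\begin{construction}\label{con:hard}
Let $G$ be a directed acyclic graph with $N$ vertices, let $\sigma$ be a permutation of $\{1,\dots,m\}$, and let $2\le t\le\alt(\sigma)$. By the definition of $\alt(\sigma)$, there are numbers $\beta_0<\dots<\beta_{t-1}$ and numbers $\gamma_0,\dots,\gamma_{t-1}$, all larger than $\beta_{t-1}$, that occur in $\sigma(1),\dots,\sigma(m)$ in the order
\[
\gamma_0,\ \beta_0,\ \gamma_1,\ \beta_1,\ \dots,\ \gamma_{t-1},\ \beta_{t-1}.
\]

\emph{Agents.} A \emph{block}~$B$ has men $a_0(B),\dots,a_{t-1}(B)$ and women $b_0(B),\dots,b_{t-1}(B)$. For $0\le j<t$, the pair $\{a_i(B),b_{(i+j)\bmod t}(B)\}$ has \emph{level}~$j$. Men rank the women of their block by increasing level, and women rank the men of their block by decreasing level. For each vertex~$v$ we create two blocks $I_v$ and~$O_v$, and we set $m_v:=a_0(I_v)$. We also create $m-2t$ \emph{filler} pairs, each consisting of a man and a woman who rank each other first.

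\emph{Preferences.} We extend the lists as follows.
\begin{enumerate}
\item[(1)] For each arc $(u,v)$ and each $1\le j<t$, the man $a_j(O_u)$ and the woman $b_j(I_v)$ insert each other between their partners of levels $j-1$ and~$j$. Agents inserted at the same place are ordered arbitrarily.
\item[(2)] For each vertex $v$ and each $0\le j<t$, the woman $b_j(O_v)$ inserts $m_v$ directly before her partner of level~$j$.
\item[(3)] The first $m$ entries of the list of $m_v$ are $b_j(I_v)$ at position $\beta_j$ and $b_j(O_v)$ at position $\gamma_j$, for $0\le j<t$, and the filler women at the other positions. Since $b_j(I_v)$ is his partner of level~$j$, this agrees with his order inside the block.
\item[(4)] Every agent appends all remaining agents of the other side in an arbitrary order.
\end{enumerate}

\emph{Errors.} For each vertex~$v$, the error $e_v$ applies $\sigma$ to the first $m$ entries of the list of~$m_v$. It has probability $1/N$.
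\end{construction}

For fixed~$\sigma$, the instance has $O(N)$ agents.

\begin{lemma}\label{lem:levels}
The stable matchings are exactly the matchings that contain all filler pairs, match each block $I_v$ at one level $\lin(v)$ and each block $O_v$ at one level $\lout(v)$, and satisfy $\lout(u)\le\lin(v)$ for all arcs $(u,v)$.
\end{lemma}

\begin{proof}
Let $M$ be stable. It clearly contains the filler pairs.

A man of $I_v$ is the first choice of his partner of level $t-1$, so he gets her or somebody he prefers. He ranks only women of $I_v$ and filler women above her. Hence $I_v$ is matched internally.

A man of $O_v$ is the first choice of his partner of level $t-1$, except possibly for~$m_v$, who is matched within~$I_v$. So he also gets her or somebody he prefers. He ranks only women of $O_v$ and women of blocks $I_w$ above her, and the latter are taken. Hence $O_v$ is matched internally, too.

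Consider one block, with indices modulo~$t$, and let $j$ be the largest level that $M$ uses in it. Suppose that $j\ge1$ and that $a_i$ is matched at level~$j$. He wants $b_{i+j-1}$, his partner of level $j-1$. She must therefore be matched at a level above $j-1$, hence at level~$j$, which means that she is matched to $a_{i-1}$. Repeating this argument shows that the whole block is matched at level~$j$.

It remains to determine when a matching that contains the filler pairs and uses one level per block is stable. A pair inside a block does not block it, because men and women rank the levels oppositely. Filler agents want nobody, no agent wants an entry appended in step~(4), and $m_v$ does not want any woman of~$O_v$. This leaves the pairs of step~(1). The man $a_j(O_u)$ wants $b_j(I_v)$ exactly if $\lout(u)\ge j$, and she wants him exactly if $\lin(v)<j$. Such an index $j$ exists exactly if $\lout(u)>\lin(v)$.
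\end{proof}

\begin{lemma}\label{lem:paths}
Let $S$ be a set of vertices of~$G$. Some stable matching survives $e_v$ for all $v\in S$ if and only if $G[S]$ has no directed path on $t$ vertices.
\end{lemma}

\begin{proof}
We first show that a stable matching survives $e_v$ exactly if $\lout(v)>\lin(v)$. The error does not change the order of the women of~$I_v$, and filler women want nobody. So only the pairs $\{m_v,b_j(O_v)\}$ can block after the error. By the choice of the numbers $\beta_j$ and $\gamma_j$, the man $m_v$ now wants $b_j(O_v)$ exactly if $\lin(v)\ge j$. By step~(2), she wants him exactly if $\lout(v)\le j$. Such an index $j$ exists exactly if $\lout(v)\le\lin(v)$.

Suppose that a stable matching survives $e_v$ for all $v\in S$, and that $v_1,\dots,v_t$ is a path in $G[S]$. Then $\lout(v_1)\ge1$, and $\lout(v_{i+1})>\lin(v_{i+1})\ge\lout(v_i)$ for all $i<t$. So $\lout(v_t)\ge t$, but the largest level is $t-1$.

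Conversely, suppose that $G[S]$ has no such path. For $v\in S$, let $\lout(v)$ be the largest number of vertices on a path of $G[S]$ that ends in~$v$. For $v\notin S$, let $\lout(v)=0$. Let $\lin(v)$ be the maximum of $\lout(u)$ over all arcs $(u,v)$, or $0$ if there is no such arc. All these numbers are at most $t-1$, so by Lemma~\ref{lem:levels} they describe a stable matching. Since $G$ is acyclic, $\lout(v)>\lin(v)$ holds for all $v\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For (i), orient an undirected graph $H$ with $N$ vertices acyclically and apply Construction~\ref{con:hard} with $t=2$. By Lemma~\ref{lem:paths}, the largest number of survived errors is the size of a maximum independent set of~$H$. This size is NP-hard to approximate within $N^{1-\varepsilon}$ for every $\varepsilon>0$~\cite{Zuc07}, and deciding whether it is at least $k$ is W[1]-hard~\cite{DF95}. The claims follow because $n=O(N)$.

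For (ii), apply the construction with $t=\alt(\sigma)$. By Lemma~\ref{lem:paths}, $N\cdot\opt$ is the optimum of \textsc{DAG Vertex Deletion}. Now use Proposition~\ref{prop:dvd}.
\end{proof}

For $t=2$ the construction preserves the optimum of \textsc{Vertex Cover}. A recent preprint~\cite{OAI26} shows that approximating \textsc{Vertex Cover} within any factor below two is NP-hard. With that result, the approximation lower bound for $\alt(\sigma)=2$ no longer needs the UGC.

Theorems~\ref{thm:apx} and~\ref{thm:hard} together give the classification.

\begin{corollary}\label{cor:class}
Let $\Sigma$ be any nonempty set of permutations and let $t=\sup_{\sigma\in\Sigma}\alt(\sigma)$. Restrict \MRSM{} to $\sigma$-errors with $\sigma\in\Sigma$.
\begin{enumerate}
\item[(i)] If $t\le1$, then the problem is polynomial-time solvable. Otherwise it is NP-hard.
\item[(ii)] If $2\le t<\infty$, then it has a polynomial-time $t$-approximation. Assuming the UGC, every smaller constant factor is NP-hard.
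\item[(iii)] If $t=\infty$, then, assuming the UGC, every constant factor is NP-hard.
\end{enumerate}
\end{corollary}

\subsection{Min-Risk Stable Roommates is hard even for single swaps}

The exact algorithm for alternation number one does not carry over to roommates. This follows from the gadget of Feder~\cite{Fed92} in the form used by Bredereck et al.~\cite{BCKLN20}.

\begin{proposition}\label{prop:srhard}
\MRSR{} is NP-hard even if every error swaps two adjacent entries.
\end{proposition}

\begin{proof}
Let $H$ be a graph with $N$ vertices. For each vertex~$i$, create four agents with the lists
\[
p_i\colon \bar p_i\succ[\,p_j:\{i,j\}\in E(H)\,]\succ\bar q_i,\qquad
\bar p_i\colon q_i\succ p_i,\qquad
q_i\colon\bar q_i\succ\bar p_i,\qquad
\bar q_i\colon p_i\succ q_i,
\]
where the bracket is ordered arbitrarily. The agents $\bar p_i$ and $\bar q_i$ are the first choices of $p_i$ and~$q_i$, so every stable matching matches them. Hence the gadget is either \emph{covered}, with the pairs $\{p_i,\bar p_i\}$ and $\{q_i,\bar q_i\}$, or \emph{uncovered}, with the pairs $\{p_i,\bar q_i\}$ and $\{q_i,\bar p_i\}$. Such a matching is blocked only by the pairs $\{p_i,p_j\}$ of adjacent uncovered vertices. So stable matchings correspond to vertex covers of~$H$.

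Let error~$i$, of probability $1/N$, swap the two entries of~$q_i$. After this error, $\{q_i,\bar p_i\}$ blocks if the gadget is covered, and no pair blocks otherwise. Thus $N\cdot\opt$ is the size of a minimum vertex cover.
\end{proof}

\section{Conclusion}\label{sec:concl}

We determined for which single-agent errors a stable matching of minimum risk can be found in polynomial time, and we showed that the alternation number is the approximation threshold for all other errors. The dichotomy relies only on $\mathrm P\neq\mathrm{NP}$, while the optimality of the factor~$t$ is conditional on the UGC.

When errors are unrestricted, Theorem~\ref{thm:apx} gives a factor linear in~$n$, and our lower bound only excludes constant factors. We do not know the true order of growth. We also leave open whether Theorem~\ref{thm:fpt} holds with the alternation number in place of the number of promoted agents. Finally, it would be interesting to classify errors in which agents on both sides change their lists at the same time.

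\end{document}
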